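\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\opt}{\mathrm{opt}}

\title{Linear-Time Approximation Algorithms for\\ Graph Strength and Minimum $k$-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strength} of a weighted graph is the minimum, over all vertex partitions with at least two parts, of the weight between parts divided by the number of parts minus one. It equals the value of a maximum fractional packing of spanning trees. Near-linear time approximation schemes for it are known, but they lose logarithmic factors in the size of the graph. We give a randomized $(1+\eps)$-approximation algorithm with running time
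\[
  O\!\left(m/\eps^{O(1)}\right)
\]
on connected graphs with $m$ edges. To our knowledge, no ratio below $2$ was known in linear time. The algorithm adapts the carving method that Grigorescu and Taziki introduced for densest subgraphs. It repeatedly contracts the dense parts of the graph and raises its accuracy as the remaining instance shrinks.

The same algorithm gives a $(2+\eps)$-approximation for \emph{Minimum $k$-Cut} in time $O(m/\eps^{O(1)})$, with no dependence on $k$. For fixed $\eps$, this improves on the $O(m\log^3 n)$ bound of Quanrud. The running time is optimal, and the ratio $2$ cannot be beaten in polynomial time under the Small-Set Expansion Hypothesis.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n\ge2$ vertices, $m$ edges and positive edge weights. For a partition $P$ of $V$, let $c(P)$ be the total weight of the edges that join different parts. Two classical problems ask for a cheap partition. The \emph{strength} of $G$ and its \emph{minimum $k$-cut} value are
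\[
  \sigma(G)=\min_{|P|\ge2}\frac{c(P)}{|P|-1}
  \qquad\text{and}\qquad
  \opt_k(G)=\min_{|P|\ge k}c(P).
\]

By the theorem of Nash-Williams \cite{NW61} and Tutte \cite{Tut61}, $\sigma(G)$ is the value of a maximum fractional packing of spanning trees. Cunningham \cite{Cun85} studied it as a measure of network vulnerability and computed it with maximum flows. Very recently, Chandrasekaran and Sagar \cite{CS26} computed the whole hierarchy of minimum-ratio partitions in almost-linear time. For $(1+\eps)$-approximations, Chekuri and Quanrud \cite{CQ17} gave a deterministic $\tilde O(m/\eps^2)$ time algorithm based on multiplicative weights, and Quanrud \cite{Qua24} later gave near-linear time algorithms based on push-relabel.

Minimum $k$-Cut is NP-hard when $k$ is part of the input \cite{GH94}. Exact algorithms take time polynomial in $n$ with an exponent that grows with $k$ (see, e.g., \cite{GHLL22,LV26,Vau26}). Saran and Vazirani \cite{SV95} obtained a $2$-approximation from $O(k)$ minimum cut computations. The same ratio follows from the linear program of Naor and Rabani \cite{NR01}, and from the Lagrangian relaxation of Barahona \cite{Bar00} and of Ravi and Sinha \cite{RS08}. These two relaxations have the same value \cite{CQX20}. Quanrud \cite{Qua19} solved the relaxation approximately and obtained a deterministic $(2+\eps)$-approximation in time $O(m\log^3 n/\eps^2)$. Manurangsi \cite{Man18} proved that ratio $2-\eps$ is NP-hard under the Small-Set Expansion Hypothesis.

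Linear time has been reached for some neighboring problems. Matula \cite{Mat93} gave a linear time $(2+\eps)$-approximation for edge connectivity. Gholami and Hajiaghayi \cite{GH26} recently showed that an exact minimum cut of a weighted graph can be found in linear time with constant probability. This settles the case $k=2$, but a minimum cut determines the strength only up to a factor of $2$, and splitting along minimum cuts takes $k-1$ rounds. Grigorescu and Taziki \cite{GT26} gave a linear time approximation scheme for the densest subgraph problem. Their method is the starting point of this paper.

\subsection{Our Results}

All the approximation schemes above for strength and for the $k$-cut relaxation carry logarithmic factors. Sparsifying the graph first \cite{BK15,FHHP19} hides these factors when the weights are polynomially bounded and $m\ge n\log^{O(1)}n$, but it does nothing for sparse graphs. This leaves the following question.

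\begin{quote}
\textit{For fixed $\eps>0$, can the strength be approximated within $1+\eps$, and the minimum $k$-cut within $2+\eps$, in linear time on every graph?}
\end{quote}

Both can be done.

\begin{theorem}\label{thm:strength}
There is a randomized algorithm that, given $G$ and $0<\eps<1$, runs in time $O(m/\eps^{O(1)})$ and returns a partition $P$ with $|P|\ge2$ such that, with probability at least $2/3$,
\[
  \frac{c(P)}{|P|-1}\le(1+\eps)\,\sigma(G).
\]
\end{theorem}

\begin{theorem}\label{thm:kcut}
There is a randomized algorithm that, given $G$, $2\le k\le n$ and $0<\eps<1$, runs in time $O(m/\eps^{O(1)})$ and returns a partition $P$ with $k$ parts such that $c(P)\le(2+\eps)\,\opt_k(G)$ with probability at least $2/3$.
\end{theorem}

The hidden constants depend neither on $k$ nor on the weights. We know of no earlier linear time algorithm that achieves any constant ratio for general $k$. The quality of a partition can be evaluated in linear time, so taking the best of $O(\log(1/p))$ runs lowers the failure probability to $p$.

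The results have three limitations. The algorithms are Monte Carlo. They return a partition and no tree packing. Finally, the exponent of $1/\eps$ in our analysis is $47$. We have not tried to reduce it, and the earlier algorithms are faster when $\eps$ is small relative to $n$.

\subsection{Preliminaries}

\paragraph{Notation.} Graphs may have parallel edges, and loops are deleted after a contraction. We write $\partial P$ for the set of edges joining different parts of $P$, so $c(P)=w(\partial P)$. The graph $G/P$ has one vertex for each part of $P$ and has edge set $\partial P$. For a partition $Q$ and an edge set $A$, we obtain $Q\vee A$ by merging the parts of $Q$ that are joined by edges of $A$. For two partitions, $Q\vee P$ is their finest common coarsening.

For an edge set $D$ of a graph $H$, let $\rk(D)$ be the size of a spanning forest of $D$, and let $\cl(D)$ be the set of edges of $H$ whose endpoints are connected by $D$. A \emph{Poisson sample of rate $\rho$} is a multiset in which each edge $e$ independently has a Poisson number of copies, with mean $\rho w_e$. We write $z_+=\max\{z,0\}$, and $\log$ has base $2$.

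\paragraph{Model and tools.} We use a word RAM on which arithmetic on weights, rounded logarithms, and drawing a uniform or exponential variate take constant time. We rely on three published results. A minimum or maximum spanning forest can be found in expected linear time \cite{KKT95}. The $r$-th smallest of $N$ numbers can be found in time $O(N)$ \cite{BFPRT73}. If all unions are along edges of an $n$-vertex tree that is known in advance, then $N$ online union and find operations take total time $O(n+N)$ \cite{GaT85}.

\paragraph{The relaxation.} Both theorems come from approximating
\[
  L_k=\min\Big\{\sum_Q\alpha_Q\,c(Q)\;:\;\alpha\ge0,\ \sum_Q\alpha_Q=1,\ \sum_Q\alpha_Q|Q|=k\Big\},
\]
where $Q$ ranges over all partitions of $V$. This is the primal form of the Lagrangian relaxation in \cite{Bar00,RS08}. Merging parts never increases $c$, so $L_k\le\opt_k(G)$. Also $L_2\le\sigma(G)$: put mass $1/(|Q|-1)$ on a partition $Q$ that attains the strength, and the rest on $\{V\}$.

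\begin{definition}
A \emph{$k$-bracket} is a pair of partitions $(P,P')$ such that $P'$ refines $P$ and $|P|<k\le|P'|$. Its \emph{value} is
\[
  c(P)+\frac{k-|P|}{|P'|-|P|}\,\big(c(P')-c(P)\big).
\]
\end{definition}

\paragraph{Excess.} For a \emph{price} $\mu>0$, the \emph{excess} of a graph $H$ is
\[
  X_\mu(H)=\max_{D\subseteq E(H)}\big(w(D)-\mu\rk(D)\big)\ \ge 0 .
\]

\begin{observation}\label{obs:excess}
If $R$ is a coarsening of $P$, then $c(P)-\mu|P|\le c(R)-\mu|R|+X_\mu(G/P)$. Moreover, $G/P$ has at most $X_\mu(G/P)/\mu$ edges of weight at least $2\mu$.
\end{observation}
\begin{proof}
The set $D=\partial P\setminus\partial R$ has weight $c(P)-c(R)$, and its rank in $G/P$ is at most $|P|-|R|$. For the second statement, take $D$ to be the edges of weight at least $2\mu$ and use $\rk(D)\le|D|$.
\end{proof}

\paragraph{A starting price.} Fix $k$. Let $T$ be a maximum spanning tree of $G$, with edge weights $\tau_1\le\dots\le\tau_{n-1}$. Let $T^+$ be $T$ without its $k-2$ lightest edges. Define
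\[
  U=\min\Big\{\frac{m\,\tau_r}{r-k+2}\;:\;r\le n-1,\ \ r-k+2\in\{1,2,4,\dots\}\Big\}.
\]
Let $r_0$ attain the minimum, and let $R_0$ be the partition into the components of $T$ after its $r_0$ lightest edges are deleted. Repeated selection on sets of halving size computes $U$ and $R_0$ from $T$ in time $O(n)$.

\begin{observation}\label{obs:tree}
The following hold.
\begin{enumerate}
\item[(a)] $U\le mL_k$.
\item[(b)] For every $z>0$, at most $2mz/U$ edges of $T^+$ have weight less than $z$.
\item[(c)] If $|P|<k$ and $P'$ is the coarsest common refinement of $P$ and $R_0$, then $(P,P')$ is a $k$-bracket of value at most $c(P)+U(k-|P|)$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) Every partition $Q$ is crossed by at least $|Q|-1$ edges of $T$, so $c(Q)\ge\tau_{k-1}(|Q|-k+1)$. Averaging gives $L_k\ge\tau_{k-1}$, and $U\le m\tau_{k-1}$ by definition.

(b) Suppose that $h\ge1$ edges of $T^+$ are lighter than $z$, and let $2^j$ be the largest power of two not exceeding $h$. For $r=k-2+2^j$ we have $\tau_r<z$. Hence $U\le m\tau_r/2^j<2mz/h$.

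(c) Since $T$ is a maximum spanning tree, every edge of $\partial R_0$ has weight at most $\tau_{r_0}$. Thus $c(P')-c(P)\le m\tau_{r_0}=U(r_0-k+2)$. Also $|P'|\ge r_0+1\ge k$ and $|P'|-|P|\ge r_0-k+2$.
\end{proof}

\section{Techniques and New Ideas}

The algorithm of Grigorescu and Taziki \cite{GT26} runs a cheap, inexact load-balancing routine. The outcome either certifies that the current graph is nearly optimal, or removes a constant fraction of it at a small loss. Each smaller instance is then treated with higher accuracy, so that the losses and the running times both form convergent series. We use this scheme with the roles reversed. An optimal partition cuts the sparse parts of the graph, so we keep those and remove the dense parts by contracting them.

\paragraph{Safe contraction.} At price $\mu$, a partition pays for the edges it cuts and earns $\mu$ for each part. Our main lemma finds an edge set whose contraction removes nearly all the excess. The contraction may merge parts of the optimal partition $Q$, but it then also saves $Q$ the weight between those parts. The expected net loss is at most $\eta\,c(Q)$, where $\eta$ is the accuracy parameter. This bound is relative to $c(Q)$, which can be far smaller than the weight of the graph.

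To prove the lemma, we sample edges at a rate independent of $n$ and balance loads on the sample with a fixed number of spanning forests. The balancing is online gradient descent \cite{Zin03} on the Lov\'asz extension, as in Hazan and Kale \cite{HK12}, and is close to greedy tree packing \cite{Tho07}. Its regret bound holds for each edge separately, which is what gives the relative error. The sample is too sparse to preserve cuts in the sense of \cite{Kar98,BK15}. We use a sample compression argument \cite{LW86} in place of that guarantee.

\paragraph{Carving with a falling price.} We contract at a fixed price for as long as the remaining instance keeps shrinking. When it stops shrinking, the leftover excess is small compared with the instance, so the current partition is nearly optimal at this price. We then lower the price by a factor $1+\eps$. Two consecutive prices eventually give a $k$-bracket.

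The size of an instance is essentially its weight divided by the price, so lowering the price makes it larger. Unlike in \cite{GT26}, the sizes do not form one decreasing geometric sequence. We show that they are bounded by the sum of a decreasing and an increasing one. As a result, only $O(i/\eps)$ rounds have size about $m/2^i$, and we can afford accuracy $(\eps/i)^{O(1)}$ in each of them.

\paragraph{Light edges.} A small instance can still have $\Omega(m)$ very light edges, so a round cannot scan its edges. We discard a contracted edge only when the sampler happens to hit it. General union--find would add an inverse-Ackermann factor to these tests. We avoid it by showing that the contracted sets nearly follow the maximum spanning tree. The use of this tree to locate the relevant range of weights is borrowed from Bencz\'ur and Karger \cite{BK15}.

\paragraph{From brackets to partitions.} For $k=2$, the value of a bracket is the ratio $c(P')/(|P'|-1)$. For general $k$, the rounding of \cite{Bar00,RS08} turns a bracket into a $k$-cut of at most twice its value.

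\section{An $O(m/\eps^{O(1)})$ Time $(1+\eps)$-Approximation Algorithm for Strength}

We prove the following statement for all $k$, since both of our results follow from it.

\begin{theorem}\label{thm:bracket}
There is a randomized algorithm that, given $G$, $2\le k\le n$ and $0<\eps<1$, runs in time $O(m/\eps^{47})$ and returns a $k$-bracket whose value is at most $(1+\eps)L_k$ with probability at least $2/3$.
\end{theorem}

\subsection{Sampling-Based Contraction Framework}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $H$ be a graph of total weight $W$, and let $\mu>0$ and $0<\eta\le1$. There is a procedure $\textsc{Dense}(H,\mu,\eta)$ that draws one Poisson sample $S$ of $H$ of rate $\Theta(\eta^{-3}/\mu)$, spends $O(\eta^{-8}(|S|+1))$ further expected time, and returns $A\subseteq S$ with the following properties.
\begin{enumerate}
\item[(i)] For every fixed partition $Q$ of $V(H)$,
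\[
  \E\big[c(Q\vee A)+\mu\,(|Q|-|Q\vee A|)\big]\le(1+\eta)\,c(Q).
\]
\item[(ii)] $\E\,X_\mu(H/A)\le\eta W$.
\end{enumerate}
\end{lemma}

\paragraph{The procedure.} Scale the weights so that $\mu=1$, and set
\[
  t=\eta/5,\qquad K=3/t^3,\qquad \beta=t/K,\qquad J=\lceil\beta^{-2}\rceil .
\]
Draw a Poisson sample $S$ of rate $K$, and regard its copies as distinct edges. Give each $e\in S$ the load $x^1_e=0$. For $j=1,\dots,J$, let $F^j$ be a minimum spanning forest of $S$ under the costs $x^j$, with ties broken by a fixed order, and put
\[
  d^j_e=\mathbf 1[e\in F^j]-1/K,
  \qquad
  x^{j+1}_e=\min\big\{1,\ (x^j_e+\beta d^j_e)_+\big\}.
\]
Finally, choose $j\in\{1,\dots,J\}$ and $\xi\in(0,1)$ uniformly and independently, and return
\[
  A=\{e\in S:x^j_e<\xi\}.
\]
For the chosen $j$, write $d_e=d^j_e$ and $F=F^j\cap A$. The set $A$ is a prefix of the order used by Kruskal's algorithm, so $F$ is a spanning forest of $A$.

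\begin{proof}[Proof of Lemma~\ref{lem:main}]
The first claim describes the procedure on a fixed sample.

\begin{claim}\label{clm:regret}
Conditioned on $S$, every $e\in S$ satisfies
\begin{align}
  \E\big[\mathbf 1[e\in A]\,d_e\big]&\le\beta,\label{eq:reg1}\\
  \E\big[\mathbf 1[e\in A]\,d_e\big]&\le\E[d_e]+\beta.\label{eq:reg0}
\end{align}
\end{claim}
\begin{proof}
Let $z\in\{0,1\}$. Clipping to $[0,1]$ does not increase the distance to $z$, and $|d^j_e|\le1$. Hence
\[
  (x^{j+1}_e-z)^2\le(x^j_e-z)^2-2\beta\,(z-x^j_e)\,d^j_e+\beta^2 .
\]
Summing over $j$ gives
\[
  \frac1J\sum_{j=1}^J(z-x^j_e)\,d^j_e\le\frac1{2\beta J}+\frac\beta2\le\beta .
\]
Given $j$, the edge $e$ lies in $A$ with probability $1-x^j_e$. So $z=1$ gives \eqref{eq:reg1}, and $z=0$ gives \eqref{eq:reg0}.
\end{proof}

The second claim passes from the sample back to the true weights.

\begin{claim}\label{clm:compress}
Let $S'$ be a Poisson sample of rate $K$ from a graph $H'$ of total weight $W'$. Let $A'\subseteq S'$ be a random subset, which may depend on $S'$ arbitrarily. Then, with $\cl$ and $\rk$ taken in $H'$,
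\[
  \E|A'|/K\le\E\,w(\cl(A'))+t\,\E\rk(A')+2tW'.
\]
\end{claim}
\begin{proof}
Let $N_e$ be the number of copies of $e$ in $S'$. For a forest $Y$ of $H'$, put
\[
  Z_Y=\sum_{e\in\cl(Y)}(N_e-Kw_e)-tK|Y| .
\]
Let $Z$ be the maximum of $Z_Y$ over the forests $Y$, including the empty one, with $N_e\ge1$ for all $e\in Y$. A Poisson variable $N$ of mean $\nu$ satisfies
\[
  \E\,e^{t(N-\nu)}=e^{\nu(e^t-1-t)}\le e^{\nu t^2}
  \qquad\text{and}\qquad
  \E\big[Ne^{t(N-\nu)}\big]=\nu e^t\,\E\,e^{t(N-\nu)} .
\]
Therefore
\begin{align*}
  \E\,e^{tZ}
  &\le\sum_Y\E\Big[e^{tZ_Y}\prod_{e\in Y}N_e\Big]\\
  &\le e^{KW't^2}\sum_Y\prod_{e\in Y}\big(Kw_e\,e^{t-3/t}\big)
     &&\rhd\ \text{independence, } t^2K=3/t\\
  &\le\exp\big(KW't^2+KW'e^{t-3/t}\big)
     &&\rhd\ 1+z\le e^z\\
  &\le\exp(2KW't^2)
     &&\rhd\ e^{t-3/t}\le e^{-2/t}\le t^2 .
\end{align*}
By Jensen's inequality, $\E Z\le2tKW'$. Now let $Y$ be a spanning forest of $A'$. Every element of $A'$ is a copy of an edge in $\cl(Y)=\cl(A')$, so
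\[
  |A'|\le Kw(\cl(A'))+tK\rk(A')+Z .
\]
Take expectations and divide by $K$.
\end{proof}

\paragraph{Property (i).} Let $H'=H/Q$, which has total weight $W'=c(Q)$. Let $S'$ and $A'$ consist of the elements of $S$ and $A$ that cross $Q$. With rank and closure taken in $H'$,
\[
  \rk(A')=|Q|-|Q\vee A|
  \qquad\text{and}\qquad
  w(\cl(A'))=c(Q)-c(Q\vee A).
\]
The forest $F$ connects the same vertices as $A$, so $\rk(A')\le|F\cap S'|$. Also
\[
  |F\cap S'|-|A'|/K=\sum_{e\in S'}\mathbf 1[e\in A]\,d_e .
\]
Summing \eqref{eq:reg1} over $S'$, and using $\beta\,\E|S'|=\beta KW'=tW'$, we get
\begin{equation}\label{eq:rank}
  \E\rk(A')\le\E|A'|/K+tW'\le2W'.
\end{equation}
Claim~\ref{clm:compress} now yields
\begin{equation}\label{eq:true}
  \E|A'|/K\le\E\,w(\cl(A'))+4tW'.
\end{equation}
Together, \eqref{eq:rank} and \eqref{eq:true} give $\E[\rk(A')-w(\cl(A'))]\le5tW'=\eta\,c(Q)$, which is (i).

\paragraph{Property (ii).} Take rank and closure in $H$, and let $D^*$ attain $X_1(H)$. Apply \eqref{eq:reg0} to the copies of edges in $D^*$, and \eqref{eq:reg1} to all other elements of $S$. The forest $F^j$ contains at most $\rk(D^*)$ copies of edges in $D^*$, and $S$ contains $Kw(D^*)$ of them in expectation. Hence
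\[
  \E\big[\rk(A)-|A|/K\big]\le\rk(D^*)-w(D^*)+tW=-X_1(H)+tW .
\]
Adding \eqref{eq:true} for the partition into singletons gives
\[
  \E\big[w(\cl(A))-\rk(A)\big]\ge X_1(H)-\eta W .
\]
For any edge set $D$ of $H/A$, the set $D\cup\cl(A)$ has weight $w(D)+w(\cl(A))$ and rank $\rk_{H/A}(D)+\rk(A)$. Thus $X_1(H/A)\le X_1(H)-(w(\cl(A))-\rk(A))$, and (ii) follows.

\paragraph{Runtime of the procedure.} We keep only the vertices touched by $S$. Each of the $J=O(\eta^{-8})$ iterations then takes expected time $O(|S|+1)$.
\end{proof}

\subsection{Carving by Contraction: Combining the Framework with a Falling Price}

From now on, $0<\eps\le1/10$, $\theta=1+\eps$, $\delta=\eps/100$ and $L=L_k$. We describe one \emph{trial}, which finds a good bracket with probability $\Omega(\eps)$.

\paragraph{Description of the algorithm.} A trial (Algorithm~\ref{alg:trial}) maintains a partition $P$ that only gets coarser, a price $\mu$ that only falls, and a \emph{budget} $b$. The budget is meant to bound the \emph{size}
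\[
  s=c(P)/\mu+(k-|P|)_++1 .
\]
One iteration of the loop is a \emph{round}, and $i$ is its \emph{level}. A \emph{phase} is a maximal sequence of rounds with the same price. Each round contracts an edge set and estimates the new size. If the estimate is small, the budget is halved. Otherwise the phase ends.

\begin{algorithm}[t]
\caption{One trial.}\label{alg:trial}
\begin{algorithmic}[1]
\State Compute $T$, $U$ and $R_0$
\State $P\gets$ the components formed by the edges of weight at least $U$
\State $\mu\gets U$, \ $b\gets4m$
\Loop
  \State $i\gets\max\{1,\lceil\log(64m/b)\rceil\}$, \ $\gamma\gets\eps^2/(200\,i^3)$
  \State $A\gets\textsc{Dense}(G/P,\mu,\gamma^2)$, \ $P\gets P\vee A$
  \State Draw a Poisson sample $\tilde S$ of $G/P$ of rate $144/(\gamma\mu)$
  \State $\tilde s\gets\gamma|\tilde S|/144+(k-|P|)_++1$\label{line:est}
  \If{$\tilde s\le b/3$}
    \State $b\gets b/2$
  \ElsIf{$|P|\ge k$}
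    \State $P'\gets P$, \ $\mu\gets\mu/\theta$, \ $b\gets\theta b$
  \Else
    \State If $P'$ is undefined, let it be the coarsest common refinement of $P$ and $R_0$
    \State \Return $(P,P')$
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

The graph $G/P$ is never built. The next lemma, proved in Appendix~\ref{app:ds}, gives the access to it that we need.

\begin{lemma}\label{lem:ds}
Apart from a total of $O(m)$ time, $P$ and $|P|$ can be maintained with the following costs, provided that $1\le b\le32m$ and $U/(5m^2)\le\mu\le U$.
\begin{enumerate}
\item[(a)] If $c(P)\le\mu b$ and $K\ge1$, a Poisson sample of $G/P$ of rate $K/\mu$ can be drawn in expected time $O(Kb+\log m)$.
\item[(b)] If $s\le b$, then $P$ can be replaced by $P\vee A$ in time $O(|A|+\sqrt{mb})$.
\end{enumerate}
\end{lemma}

\subsubsection{Structural Invariants}

Fix a distribution $\alpha$ that attains $L$. We measure the damage that contractions do to it by a potential $M\ge0$. Whenever $P_{\rm old}$ is replaced by $P_{\rm new}$ at price $\mu$, we record the charge
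\[
  \mu\sum_Q\alpha_Q\big(|Q\vee P_{\rm old}|-|Q\vee P_{\rm new}|\big).
\]
The initial contraction starts from the singletons and has price $U$. Define
\[
  M=\sum_Q\alpha_Q\,c(Q\vee P)+(\text{sum of all charges so far}).
\]
Contracting an edge of weight at least $U$ either leaves $Q\vee P$ unchanged, or merges two of its parts and lowers $c(Q\vee P)$ by at least $U$. So $M\le L$ before the first round. Prices never rise and $\sum_Q\alpha_Q|Q|=k$, so at all times
\begin{equation}\label{eq:M}
  \sum_Q\alpha_Q\big(c(Q\vee P)+\mu(k-|Q\vee P|)\big)\le M .
\end{equation}

\begin{definition}
A round is \emph{good} if the following hold just after line~\ref{line:est}:
\[
  \text{(G1)}\ \ X_\mu(G/P)\le\gamma\mu b,\qquad
  \text{(G2)}\ \ |\tilde s-s|\le b/12,\qquad
  \text{(G3)}\ \ M\le\theta L .
\]
A round is \emph{regular} if all earlier rounds are good.
\end{definition}

\begin{lemma}\label{lem:phase}
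Suppose that a good round ends a phase. Then just after line~\ref{line:est} we have $b<4s$ and
\begin{equation}\label{eq:lagr}
  c(P)+\mu(k-|P|)\le\theta L+\delta\mu s .
\end{equation}
If in addition $|P|\ge k$, then
\begin{equation}\label{eq:size}
  s\le4m,\qquad \mu\ge\frac{L}{4m},\qquad s\le\frac{2L}{\mu}+\frac{8m\mu}{U}+2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\tilde s>b/3$, (G2) gives $s>b/4$. Then (G1) gives $X_\mu(G/P)\le4\gamma\mu s\le\delta\mu s$. Apply Observation~\ref{obs:excess} to each $R=Q\vee P$ and average with weights $\alpha_Q$. By \eqref{eq:M} and (G3), this proves \eqref{eq:lagr}.

Now let $|P|\ge k$, so that $s=c(P)/\mu+1$. Observation~\ref{obs:excess} with $R=\{V\}$ gives $s\le|P|+\delta s$. Hence $s\le2n\le4m$. Also $L\le\opt_k(G)\le c(P)\le\mu s\le4m\mu$.

The forest $T^+$ has $k-1$ components, so $|P|\le k-1+|T^+\cap\partial P|$. By Observation~\ref{obs:tree}(b), at most $4m\mu/U$ edges of $T^+$ are lighter than $2\mu$. By Observation~\ref{obs:excess}, at most $\delta s$ edges of $\partial P$ have weight at least $2\mu$. Thus $|P|-k\le4m\mu/U+\delta s$. Dividing \eqref{eq:lagr} by $\mu$ and substituting this bound gives
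\[
  s-1\le\frac{\theta L}{\mu}+\frac{4m\mu}{U}+2\delta s,
\]
which implies the last inequality of \eqref{eq:size}.
\end{proof}

\begin{claim}\label{clm:inv}
At the start of every regular round, $1\le s\le b\le32m$ and $U/(5m^2)\le\mu\le U$.
\end{claim}
\begin{proof}
We use induction on the rounds. Initially every edge of $\partial P$ is lighter than $U$, so $s\le m+(n-1)+1\le4m=b$. If a good round halves the budget, then $s\le b/3+b/12\le b/2$ by (G2).

Suppose that a good round lowers the price. Then $|P|\ge k$, so the contraction did not increase $s$. Lowering the price multiplies $s$ by at most $\theta$, and it multiplies $b$ by $\theta$. By Lemma~\ref{lem:phase}, the new budget is at most $16\theta m\le32m$. The new price is at least $L/(4\theta m)$, which is at least $U/(5m^2)$ by Observation~\ref{obs:tree}(a).
\end{proof}

In particular, a regular round of level $i$ has
\begin{equation}\label{eq:level}
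  64m\,2^{-i}\le b<128m\,2^{-i},
\end{equation}
and $i=O(\log(2m))$. The next lemma replaces the geometric decrease of the instance in \cite{GT26}.

\begin{lemma}\label{lem:count}
For every $i\ge1$, at most $7i/\eps$ regular rounds have level $i$. Consequently, the values of $\gamma$ in the regular rounds sum to at most $0.06\,\eps$.
\end{lemma}
\begin{proof}
Within a phase the budget is halved from one round to the next, so a phase has at most one regular round of level $i$. Consider a phase, other than the first, that has such a round. Let $\mu$ and $s$ be the price and the size at the end of the preceding phase. The budget in the phase under consideration is less than $4\theta s$, so \eqref{eq:level} gives $s\ge12m\,2^{-i}$. One of the three terms in the last bound of \eqref{eq:size} is therefore at least $4m\,2^{-i}$.
\begin{itemize}
\item If it is the first term, then $L/(4m)\le\mu\le2^iL/(2m)$.
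\item If it is the second term, then $2^{-i-1}U\le\mu\le U$.
\item If it is the third term, then $2m\le2^i$. Since $U/(4m^2)\le L/(4m)\le\mu$, we get $2^{-2i}U\le\mu\le U$.
\end{itemize}
The prices of successive phases differ by a factor $\theta$, and $\log\theta\ge\eps$. So an interval whose endpoints have ratio $2^a$ contains at most $1+a/\eps$ prices. Counting the first phase as well, the number of rounds is at most
\[
  1+2\Big(1+\frac{i+1}{\eps}\Big)+\Big(1+\frac{2i}{\eps}\Big)\le\frac{7i}{\eps}.
\]
Finally, $\sum_{i\ge1}(7i/\eps)\cdot\eps^2/(200\,i^3)=7\pi^2\eps/1200\le0.06\,\eps$.
\end{proof}

\subsubsection{Proof of Theorems~\ref{thm:bracket} and~\ref{thm:strength}}

We bound the success probability of a trial, the value of its output, and its running time, in this order.

\begin{claim}\label{clm:prob}
With probability at least $0.7\,\eps$, the trial terminates and all its rounds are good.
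\end{claim}
\begin{proof}
Condition on the history before a regular round. By Claim~\ref{clm:inv}, $c(P)\le\mu b$. Lemma~\ref{lem:main}(ii) bounds the expected excess after the contraction by $\gamma^2\mu b$. So (G1) fails with probability at most $\gamma$, by Markov's inequality. Given the new partition, $\tilde s$ has mean $s$ and variance at most $\gamma b/144$. So (G2) fails with probability at most $\gamma/b\le\gamma$, by Chebyshev's inequality. By Lemma~\ref{lem:count}, the probability that some regular round violates (G1) or (G2) is at most $0.12\,\eps$.

Next, apply Lemma~\ref{lem:main}(i) to each $Q\vee P$, viewed as a partition of the vertices of $G/P$. The conditional expectation of the increase of $M$ in the round is at most
\[
  \gamma^2\sum_Q\alpha_Q\,c(Q\vee P)\le\gamma L .
\]
Let $M^*$ be the value of $M$ after the last regular round. The number of regular rounds is bounded, and whether a round is regular is determined before it starts. Summing the expected increases therefore gives $\E M^*\le(1+0.06\,\eps)L$. A regular round that violates (G3) is the last regular round, and in that case $M^*>\theta L$. By Markov's inequality, this happens with probability at most
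\[
  \frac{1+0.06\,\eps}{1+\eps}\le1-0.85\,\eps .
\]
Hence all regular rounds are good with probability at least $0.73\,\eps$. Then every round is regular, so there are finitely many rounds and the trial terminates.
\end{proof}

\begin{claim}\label{clm:value}
If all rounds are good, the trial returns a $k$-bracket of value at most $(1+3\eps)L$.
\end{claim}
\begin{proof}
Let $\mu$ be the last price, let $p=|P|<k$, and put $\Lambda=c(P)+\mu(k-p)$. Then $\mu\le\Lambda$, and the final size satisfies $\mu s=\Lambda+\mu\le2\Lambda$. By \eqref{eq:lagr},
\[
  \mu\le\Lambda\le B,\qquad\text{where } B=\frac{\theta L}{1-2\delta}.
\]
If there was only one phase, then $\mu=U$, and Observation~\ref{obs:tree}(c) bounds the value by $\Lambda\le B$.

Otherwise $P'$ is the partition at the end of the preceding phase, whose price was $\theta\mu$. It refines $P$ and has $q\ge k$ parts. Applying \eqref{eq:lagr} to that phase gives
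\[
  (1-\delta)\,c(P')\le\theta\mu(q-k)+\theta L+\delta\theta\mu\le\theta\mu(q-k)+\theta B,
\]
where we used $\theta L\le B$ and $\delta\theta\mu\le\eps B$. Put $\lambda=(k-p)/(q-p)$, so that $\lambda(q-k)=(1-\lambda)(k-p)$. The value of the bracket is $v=\lambda c(P')+(1-\lambda)c(P)$, and
\[
  (1-\delta)\,v\le\lambda\theta B+(1-\lambda)\big(\theta\mu(k-p)+c(P)\big)
  \le\lambda\theta B+(1-\lambda)\theta\Lambda\le\theta B .
\]
In both cases the value is at most $\theta^2L/(1-3\delta)\le(1+3\eps)L$.
\end{proof}

\begin{claim}\label{clm:time}
The expected time spent on the initialization, the regular rounds and the output is $O(m/\eps^{45})$.
\end{claim}
\begin{proof}
The initialization takes expected time $O(m)$. To represent $P'$, we only record how many edges had been contracted when it was set. Both output partitions can then be built in time $O(m)$.

By Claim~\ref{clm:inv}, Lemma~\ref{lem:ds} applies in every regular round. The second sample of a round is covered as well, because $c(P)$ never increases. The sample drawn by $\textsc{Dense}$ has expected size $O(\gamma^{-6}b)$. So the round takes expected time $O(\gamma^{-22}b+\sqrt{mb}+\log m)$. By \eqref{eq:level} and Lemma~\ref{lem:count}, the total is
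\[
  O(m)+\sum_{i=1}^{O(\log(2m))}\frac{7i}{\eps}\cdot
  O\!\left(\frac{i^{66}}{\eps^{44}}\cdot\frac{m}{2^i}+\frac{m}{2^{i/2}}+\log m\right)
  =O\!\left(\frac{m}{\eps^{45}}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
Stop a trial when it has used $5/\eps$ times the bound of Claim~\ref{clm:time}. By Markov's inequality, this lowers the probability in Claim~\ref{clm:prob} by at most $0.2\,\eps$. By Claim~\ref{clm:value}, a truncated trial thus returns a bracket of value at most $(1+3\eps)L$ with probability at least $\eps/2$.

Run $\lceil3/\eps\rceil$ independent trials. Compute the value of each returned bracket exactly in time $O(m)$, and output the best one. If no trial finishes, output $\{V\}$ together with the partition into singletons. The failure probability is at most $e^{-3/2}<1/3$, and the running time is $O(m/\eps^{47})$. The theorem follows on replacing $\eps$ by $\eps/10$.
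\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Apply Theorem~\ref{thm:bracket} with $k=2$ and return $P'$. In a $2$-bracket we have $P=\{V\}$, so its value is $c(P')/(|P'|-1)$. With probability at least $2/3$, this is at most $(1+\eps)L_2\le(1+\eps)\sigma(G)$.
\end{proof}

\section{A Linear-Time $(2+\eps)$-Approximation for Minimum $k$-Cut}

It remains to round a bracket. The argument is that of Barahona \cite{Bar00} and of Ravi and Sinha \cite{RS08}. We include it to show that it takes linear time and needs no optimality property of the two partitions.

\begin{proof}[Proof of Theorem~\ref{thm:kcut}]
Apply Theorem~\ref{thm:bracket} with accuracy $\eps/2$ to obtain a $k$-bracket $(P,P')$. Put $p=|P|$, $q=|P'|$ and $\Delta=c(P')-c(P)$. For a part $Y$ of $P'$, let $\deg(Y)$ be the weight of the edges of $\partial P'\setminus\partial P$ that have an endpoint in $Y$. These numbers sum to $2\Delta$, and one scan of the edges computes them.

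Inside each part of $P$, mark one part of $P'$. This leaves $q-p\ge k-p$ unmarked parts. Use linear time selection to choose the $k-p$ unmarked parts of smallest degree, and split each of them off from the part of $P$ that contains it. Every part of $P$ keeps its marked part, so the resulting partition $\hat P$ has exactly $k$ parts. The chosen parts have total degree at most $2\Delta(k-p)/(q-p)$. Hence
\[
  c(\hat P)\le c(P)+2\,\frac{k-p}{q-p}\,\Delta,
\]
which is at most twice the value of the bracket. With probability at least $2/3$, this is at most $(2+\eps)L_k\le(2+\eps)\,\opt_k(G)$.
\end{proof}

\appendix

\section{Contraction and Sampling}\label{app:ds}

This appendix proves Lemma~\ref{lem:ds}. Call an edge \emph{live} if it belongs to $\partial P$, and \emph{dead} otherwise. A dead edge stays dead, and every live edge is lighter than $U$. All the structures below are initialized in time $O(m)$.

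\paragraph{Finding the part of a vertex.} We keep a list $\mathcal L$ of the live edges of $T^+$. The components formed by the dead edges of $T^+$ are called \emph{pieces}. There are $k-1+|\mathcal L|$ pieces, and each lies inside one part of $P$. Pieces merge only along edges of $T$, so the structure of Gabow and Tarjan \cite{GaT85} maintains them in constant amortized time per operation.

A piece is \emph{shared} if its part contains another piece. We keep a list of the shared pieces, and each of them stores the name of its part, which is the name of one piece in that part. A piece that is not shared is a part by itself. The part of a vertex is thus obtained by one find operation and one lookup. The number of shared pieces is at most
\[
  2\big(k-1+|\mathcal L|-|P|\big)\le2\big(|\mathcal L|+(k-|P|)_+\big).
\]

\paragraph{Contraction.} To replace $P$ by $P\vee A$, form an auxiliary graph whose vertices are the shared pieces and the pieces touched by $A$. Join each shared piece to the piece that names its part, and add the edges of $A$. The components of this graph give the new parts and the new value of $|P|$.

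Next, scan $\mathcal L$. Remove every edge that has become dead, and unite its two pieces. All pieces affected in this way belong to the auxiliary graph, so one more pass over that graph rebuilds the list of shared pieces and their names. The amortized time is $O(1+|A|+|\mathcal L|+(k-|P|)_+)$, where $\mathcal L$ and $P$ are taken before the contraction.

Assume $s\le b$. Then $(k-|P|)_+\le b=O(\sqrt{mb})$, and the live edges have total weight at most $\mu b\le Ub$. Put $z=U\sqrt{b/m}$. Count the edges of $\mathcal L$ lighter than $z$ by Observation~\ref{obs:tree}(b), and the others by their weight. This gives
\[
  |\mathcal L|\le\frac{2mz}{U}+\frac{Ub}{z}=3\sqrt{mb},
\]
which proves part (b).

\paragraph{Sampling.} Let $h^*=\lceil3\log m\rceil$ and $\omega_h=U2^{-h}$. We store the initially live edges in arrays numbered $0,\dots,h^*$. For $h<h^*$, array $h$ holds the edges with $\omega_h/2<w_e\le\omega_h$. Array $h^*$ holds the edges with $w_e\le\omega_{h^*}$.

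To sample at rate $K/\mu$, process the arrays one at a time. For array $h$, run a Poisson clock over the time interval $[0,K/\mu]$, with intensity $\omega_h$ times the current length of the array. At each tick, choose a uniformly random edge $e$ of the array and find the parts of its endpoints. If $e$ is dead, delete it by swapping it with the last entry. If it is live, add a copy of it to the sample with probability $w_e/\omega_h$.

This is equivalent to giving every stored edge its own independent clock of intensity $\omega_h$. So the live edges receive independent Poisson numbers of copies, with means $Kw_e/\mu$.

Each tick takes constant amortized time. Ticks on dead edges number at most $m$ over the whole trial. The expected number of ticks on live edges outside array $h^*$ is at most $2Kc(P)/\mu\le2Kb$. In array $h^*$ it is at most $m\cdot(U/m^3)\cdot K/\mu\le5K$. Visiting the arrays adds $O(1+\log m)$ time, which proves part (a). \qed

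\end{document}
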